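\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{\bf A Single Massless Soliton in $3+1$ Dimensions\\ from Three Real Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohammadi and Gheisari proposed a relativistic $k$-field model of five real scalar fields with a massless non-topological soliton in $3+1$ dimensions. They supported its uniqueness by counting equations, and could not find such a model with three or four fields. We construct a polynomial model with three real fields and non-negative energy density. We prove that its only $C^2$ configurations of zero energy are the vacuum and the Poincar\'e images of one explicit solitary wave, with no assumption of symmetry, stationarity or decay. We also prove that this wave is orbitally stable under a priori bounds on derivatives. For stationary solitary waves, the number three cannot be lowered.
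\end{abstract}

\section{Introduction}\label{sec1}

Localized solutions of relativistic field equations provide classical models of particles \cite{Raj,MS}. Kinks, Skyrmions and monopoles are protected by topology. Non-topological solutions need some other mechanism, since Derrick's scaling argument excludes stable static lumps of standard scalar fields in three space dimensions \cite{Derrick}. Q-balls, for instance, rely on a rotating phase and its conserved charge \cite{Coleman}. A stronger requirement is energetical stability, which asks that the solution minimize the energy without any constraint.

Mohammadi and Gheisari asked whether such a minimizer can have zero rest mass. Their models are $k$-fields \cite{ADM,Bab}, that is, Lagrangian densities nonlinear in the kinetic scalars ${\cal S}_{ij}=\partial_\mu\phi_i\partial^\mu\phi_j$. In $1+1$ dimensions they used two fields $R$ and $\theta$ \cite{MG1}. In $3+1$ dimensions that Lagrangian has unwanted massless solutions, including walls and strings. They therefore added three fields $\psi_j$ and obtained a polynomial model with non-negative energy density and the massless solution \cite{MG}
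\begin{equation}\label{old}
R=\frac{1}{1+r^2},\qquad \theta=\sqrt2\,t,\qquad \psi_j=\frac{x^j}{1+r^2}\quad (j=1,2,3).
\end{equation}
Uniqueness of (\ref{old}) was inferred from the fact that five fields must obey twelve equations, and the stability claim rests on that uniqueness. The authors also report an unsuccessful search for a model with only one or two additional fields and no non-localized massless solutions.

The same five fields and the same counting were later used to stabilize a Q-ball \cite{MQ}, and zero-energy $k$-field solutions have been applied to tachyons \cite{Tach}. Scalar fields with vanishing energy-momentum tensor also occur, as stealth fields, in non-minimally coupled theories \cite{Stealth}. We know of no model that improves on the field content of \cite{MG}.

Here we show that three fields are enough. The new model is again polynomial and has non-negative energy density, and we classify all its $C^2$ zero-energy configurations. The classification yields a nonlinear stability theorem. Two ideas are taken from \cite{MG1,MG}: the Lagrangian vanishes to third order on a set of constraints, and a phase field with timelike gradient makes the energy positive. The saving of two fields comes from encoding the position inside the soliton in the kinetic scalars, whereas (\ref{old}) encodes it in the field values. The resulting constraints are nonlinear in the ${\cal S}_{ij}$, so positivity and uniqueness both need new arguments.

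Section~\ref{sec2} fixes the definitions and shows that one or two fields are too few. Section~\ref{sec3} introduces the three-field system and proves positivity, uniqueness and stability. Section~\ref{sec4} contains the conclusions.

\section{Massless solutions}\label{sec2}

We use the metric $g^{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$, and the Poincar\'e group includes reflections. Let ${\cal L}(\phi_i,{\cal S}_{ij})$ be a $C^2$ Lagrangian density for $N$ real scalar fields, and let ${\cal L}^{ij}$ be its symmetric gradient with respect to $({\cal S}_{ij})$. The energy-momentum tensor, the energy density and the energy are
\begin{equation}\label{T}
T^{\mu\nu}=2\sum_{i,j}{\cal L}^{ij}\partial^\mu\phi_i\partial^\nu\phi_j-{\cal L}g^{\mu\nu},\qquad
\varepsilon=T^{00},\qquad E(t)=\int\varepsilon\,d^3\bx .
\end{equation}
We only consider models in which $\varepsilon\ge0$ for all values of the fields and their derivatives. By Lorentz invariance, $T^{\mu\nu}n_\mu n_\nu\ge0$ then holds for timelike $n$, and by continuity for null $n$.

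A solution is \emph{massless} if its energy density vanishes in every inertial frame, i.e.\ $T^{\mu\nu}\equiv0$. If ${\cal L}$ and its first partial derivatives with respect to $\phi_i$ and $\partial_\mu\phi_i$ vanish along a configuration, that configuration is a massless solution.

One of the fields may be a \emph{phase field} $\theta$, which enters ${\cal L}$ only through its derivatives. A \emph{solitary wave} is a $C^2$ solution with bounded first derivatives whose non-phase fields are bounded, are not all constant, and tend to fixed constants at spatial infinity. The \emph{vacuum} is the state in which they equal these constants, with $\theta$ arbitrary. The wave is \emph{stationary} if, in some frame, the non-phase fields are static and the phase field, if present, is $\omega t+h(\bx)$. The solution (\ref{old}) is of this kind. A massless solitary wave is \emph{single} if every $C^2$ massless solution on $\mathbb{R}^4$ is the vacuum or, up to a constant shift of $\theta$, a Poincar\'e image of the wave.

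The difficulty that \cite{MG} met with one two-field Lagrangian cannot be removed by choosing another.

\begin{theorem}\label{thm1}
Assume $\varepsilon\ge0$.

\noindent\textup{(a)} For any $N$, if $\phi(\bx)$ is a static massless solution, so is $\phi(\lambda\bx)$ for every $\lambda\in[0,1]$.

\noindent\textup{(b)} Let the fields be $R$ and a phase field $\theta$. If there is a massless solitary wave, with any time dependence, then there is a non-localized massless solution $R\equiv R_*$, $\theta=k_\mu x^\mu$, in which $R_*$ is not the vacuum value.

\noindent In particular, a single stationary massless solitary wave requires $N\ge3$.
\end{theorem}

\begin{proof}
(a) We use a pointwise version of Derrick's scaling. Fix $\bx$ and let $f(\lambda)$ be the value of ${\cal L}$ at the data $(\phi,\dot\phi,\nabla\phi)=(\phi(\bx),0,\lambda\nabla\phi(\bx))$. For static data $\varepsilon=-{\cal L}$, so $f\le0$ and $f(1)=0$. With the null vectors $n^{(l)}=(1,e_l)$, Eq.~(\ref{T}) gives
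\[
\lambda f'(\lambda)=-\sum_{l=1}^3T^{\mu\nu}n^{(l)}_\mu n^{(l)}_\nu\le0 .
\]
Hence $f=0$ on $[0,1]$. Thus $\phi(\lambda\bx)$ maximizes ${\cal L}$ among static data at each point, and the derivatives of ${\cal L}$ with respect to $\phi$ and $\nabla\phi$ vanish along it. The derivative with respect to $\dot\phi$ vanishes because $\dot\phi=0$.

(b) The supremum or the infimum of $R$ differs from the vacuum value. Changing the sign of $R$ if necessary, assume that $R_*=\sup R$ does. Maximizing $R-j^{-1}(1+t^2+|\bx|^2)^{1/2}$ and letting $j\to\infty$, we obtain events at which $R\to R_*$ and $\partial_\mu R\to0$. Along a subsequence, $\partial_\mu\theta\to k_\mu$. By continuity, the configuration $R\equiv R_*$, $\theta=k_\mu x^\mu$ has $T^{\mu\nu}=0$.

It remains to check the field equations. The equation for $\theta$ holds because all arguments of ${\cal L}$ are constant. Let $F(R,s)$ be the value of ${\cal L}$ when $\partial_\mu R=0$ and $\partial_\mu\theta\partial^\mu\theta=s$, and put $s_*=k_\mu k^\mu$. The equation for $R$ is $F_R(R_*,s_*)=0$.

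At $(R_*,s_*)$ we have $2F_sk^\mu k^\nu=Fg^{\mu\nu}$. Comparing ranks gives $F=0$, and $F_s=0$ if $k\ne0$. Positivity of the energy says that $2F_s\dot\theta^2-F\ge0$ whenever $\dot\theta^2\ge\max(s,0)$. If $s_*\le0$, then $-F(\cdot,s_*)$ has a minimum at $R_*$. If $s_*>0$, both $F_s(\cdot,s_*)$ and $2s_*F_s(\cdot,s_*)-F(\cdot,s_*)$ are non-negative and vanish at $R_*$, so both have zero derivative there. In either case $F_R(R_*,s_*)=0$.

A stationary solitary wave with $N\le2$ falls under (a) or (b). Under (a), take $\lambda=0$ with the origin at a point where $\phi$ differs from its vacuum value. In both cases we get a non-localized massless solution other than the vacuum.
\end{proof}

\section{A three-field system with a single massless soliton solution}\label{sec3}

Take three real fields, arranged as a complex field $\Phi=\phi_1+i\phi_2$ and a phase field $\theta=\phi_3$. The vacuum will be $\Phi=0$. Where $\Phi\neq0$, define real fields $q,v$ by
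\[
1/\Phi=1+q+iv .
\]
Let $S$ be the symmetric $3\times3$ matrix of kinetic scalars of $(\theta,q,v)$, so that $S_{\theta q}=\partial_\mu\theta\partial^\mu q$ and so on. Put
\begin{equation}\label{vars}
\begin{gathered}
\sigma=S_{\theta\theta}-1,\qquad Y=2S_{\theta v},\qquad Z=S_{\theta q},\qquad a=S_{qq}+4q,\\
b=2S_{qv}+8v,\qquad c=-4(S_{vv}+2Y+1+q),\qquad X=\tfrac14(b-YZ).
\end{gathered}
\end{equation}
The constraints of the model are $\LL_0=\sigma$ and
\begin{equation}\label{con}
\begin{aligned}
\LL_1&=X^2+Y^2+Z^2-q, &\qquad \LL_2&=X+Y(X+Z)-v,\\
\LL_3&=a-Z^2, & \LL_4&=c-3Y^2-8XZ .
\end{aligned}
\end{equation}

We add one redundant constraint, which controls the Lagrangian at large $S$. Let
\[
Q=Y^2+Z^2+64a^2+130b^2+c^2 .
\]
Expanding both sides verifies the identity
\[
64Z^4+130Y^2Z^2+(3Y^2+8XZ)^2=(9Y^2+64Z^2)(X^2+Y^2+Z^2)+Y^2(X+Z)(57Z-9X).
\]
So when $\LL_1=\dots=\LL_4=0$, the quantity $Q$ equals
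\[
Q_3=Y^2+Z^2+(9Y^2+64Z^2)q+(v-X)Y(57Z-9X)+1040XYZ+2080X^2 ,
\]
which is only cubic in $X,Y,Z$. The same constraints give
\[
X^2=q-Y^2-Z^2,\qquad XY=v-X-YZ,\qquad Y^3=(q-Z^2)Y-X(v-X-YZ).
\]
Apply these three substitutions repeatedly to $Q_3^6$. None raises the total degree in $X,Y,Z$. The process ends, since each step replaces a factor $X^iY^j$ by factors with smaller $(i+j,i)$ in lexicographic order. What remains is a combination of $Z^j$, $Z^jX$, $Z^jY$ and $Z^jY^2$ with $j\le18$, whose coefficients are polynomials in $q,v$. Now replace $Z^2$ by $a$ and $X$ by $(b-YZ)/4$. This produces a polynomial $\widetilde Q$ in $q,v,S$ of degree at most $11$ in $S$. Therefore
\begin{equation}\label{L5}
\LL_5=(\sigma^2+Q)^6-\widetilde Q
\end{equation}
vanishes whenever $\LL_0,\dots,\LL_4$ do.

Next define
\[
W=\sum_{i=1}^5\LL_i^2,\qquad \tau=\operatorname{tr}S,\qquad \tau_j=\tau+\partial_\mu f_j\partial^\mu f_j,\qquad
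\Lambda=(2+q^2+v^2)^m,\qquad \nu=\Lambda^{-\ell},
\]
where $(f_1,\dots,f_6)=(\theta,\,q,\,v,\,\theta+q,\,\theta+v,\,q+v)$. The Lagrangian density is
\begin{equation}\label{lag}
{\cal L}=B\,|\Phi|^{2d}\Lambda^{3k}\Big[\sigma^3+\nu\sigma^4\tau+\nu^2\sigma W+\Lambda^{-3k}W^2\sum_{j=1}^6\tau_j^{2k+1}\Big],
\end{equation}
with any constant $B>0$. The positive integers $m,\ell,k,d$ are chosen sufficiently large, in this order.

\begin{theorem}\label{thm2}
The density \textup{(\ref{lag})} is a polynomial in $\phi_1,\phi_2$ and the kinetic scalars ${\cal S}_{ij}$, and its energy density is non-negative. It has the stationary massless solitary wave solution
\begin{equation}\label{sol}
\Phi=\frac{1}{1+x^2+y^2+(z+t/2)^2+i\,[\,x+y(x+z+t/2)\,]},\qquad \theta=t .
\end{equation}
Every $C^2$ configuration on $\mathbb{R}^4$ with $E(t)=0$ for all $t$ is either the vacuum $\Phi\equiv0$ or a Poincar\'e image of \textup{(\ref{sol})}.
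\end{theorem}

The wave (\ref{sol}) moves with speed $1/2$. In its rest frame one has $z+t/2=\sqrt3\,z'/2$ and $\theta=(2t'-z')/\sqrt3$, so it is stationary. It decays like $r^{-2}$, and it is non-topological, since $\lambda\Phi$ with $0\le\lambda\le1$ joins it to the vacuum. A constant shift of $\theta$ amounts to a translation along its world line. The lack of mirror symmetry is deliberate: if all fields were even in $x$, their values on $x=0$ would define an $x$-independent configuration of zero energy. We prove the assertions of the theorem in turn.

\paragraph{The special solution.}
For $3k\ge2\ell$, the product of $\Lambda^{3k}$ and the bracket in (\ref{lag}) is a polynomial in $q,v,S$. Each of these variables is a polynomial in $\phi_1,\phi_2,{\cal S}_{ij}$ divided by a power of $|\Phi|^2$. For large $d$, therefore, ${\cal L}$ is $|\Phi|^2$ times a polynomial. In particular the vacuum is a massless solution.

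Every term of (\ref{lag}) contains at least three factors $\LL_i$. Hence any configuration with $\Phi\ne0$ and $\LL_0=\dots=\LL_4=0$ is a massless solution. When $\theta=t$, these constraints together with the definitions of $X,Y,Z$ are equivalent to
\begin{align}
&q=X^2+Y^2+Z^2, && v=X+Y(X+Z),\label{c1}\\
&\dot q=Z, && \dot v=Y/2,\label{c2}\\
&|\nabla q|^2=4q, && \tfrac12\nabla q\cdot\nabla v=2v-X,\label{c3}\\
&|\nabla v|^2=(1+Y)^2+(X+Z)^2+Y^2 .\label{c4}
\end{align}
The configuration (\ref{sol}) satisfies them with $(X,Y,Z)=(x,y,z+t/2)$.

\paragraph{The energy density.}
Write $p=(\dot\theta,\dot q,\dot v)$, $D=p\cdot\partial/\partial p$ and $\EE[f]=Df-f$. Then $\varepsilon=\EE[{\cal L}]$, and $\EE$ commutes with multiplication by functions of the fields. Set
\[
g=\EE[\sigma]=\dot\theta^2+|\nabla\theta|^2+1,\qquad
u=\EE[\tau]=|p|^2+|\nabla\theta|^2+|\nabla q|^2+|\nabla v|^2,
\]
\[
\varepsilon_0=(\sigma^2+\nu^2W)g+\nu\sigma^4u .
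\]
We will show that, for $\Phi\ne0$,
\begin{equation}\label{pos}
\varepsilon\ \ge\ \tfrac12B|\Phi|^{2d}\Lambda^{3k}\varepsilon_0\ \ge\ \tfrac12B|\Phi|^{2d}\sum_{i=0}^5\LL_i^2 .
\end{equation}
The second inequality follows from $g\ge1$ and $3k\ge2\ell$. For the first, put $H=W^2\sum_j\tau_j^{2k+1}$. Since $D\sigma=2\dot\theta^2$, applying $\EE$ to the bracket in (\ref{lag}) gives
\begin{equation}\label{ehat}
\hat\varepsilon=\varepsilon_0+\sigma^2\dot\theta^2(4+8\nu\sigma\tau)+\nu^2\sigma\,DW+\Lambda^{-3k}\EE[H],
\end{equation}
and we need $\hat\varepsilon\ge\varepsilon_0/2$.

Let $|S|$ be the Euclidean norm of $S$, and let $W'$ be the gradient of $W$ with respect to $S$. From $DS=2pp^T$ we get $|DW|\le2|W'||p|^2$. Also $D\tau_j\ge2|p|^2$ and $\EE[\tau_j]\ge u$. Consequently
\begin{equation}\label{EH}
\EE[H]\ge W\sum_j\tau_j^{2k}\Big\{Wu+4|p|^2\big(kW-|\tau_j||W'|\big)\Big\}.
\end{equation}

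We first choose $m$. By (\ref{vars}), the part of $\sigma^2+Q$ that is quadratic in $S$ is positive definite and independent of $q,v$. The constraints $\LL_1,\dots,\LL_4$ have degree at most $4$ in $S$. By (\ref{L5}), $W$ is thus a fixed positive definite form of degree $24$ in $S$, plus lower terms whose coefficients are polynomials in $q,v$. So there is a constant $C_0$ such that, for large $m$,
\begin{equation}\label{star}
W\ge1\quad\text{and}\quad|\tau_j||W'|\le C_0W\qquad\text{whenever }|S|\ge\Lambda .
\end{equation}
The six linear forms $\tau_j$ determine $S$, because $\tau_1+\tau_2+\tau_3=4\tau$. Since $\Lambda\ge2^m$, we may also assume
\[
\Lambda^{-1/4}|S|\le\max_j|\tau_j|\le\Lambda^{1/4}|S| .
\]
Fix such an $m$ and require $k\ge C_0$. Below, $n$ denotes an exponent that may grow from line to line but does not depend on $\ell$ or $k$. From (\ref{EH}) and (\ref{star}),
\begin{equation}\label{EH2}
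\EE[H]\ge
\begin{cases}
\Lambda^{-k/2}|S|^{2k}u, & |S|\ge\Lambda,\\[2pt]
-\Lambda^{5k/2+n}\,W|p|^2, & |S|\le\Lambda .
\end{cases}
\end{equation}

Suppose that $|S|\ge\Lambda^2$. The last term of (\ref{ehat}) is then at least $|S|^{k/4}u$. The two middle terms are together at most $|S|^nu$ in absolute value. Hence $\hat\varepsilon\ge\varepsilon_0$ for $k\ge4n$.

Suppose instead that $|S|\le\Lambda^2$. Every fixed polynomial in $q,v,S$ is now bounded by a fixed power of $\Lambda$. Thus $4+8\nu\sigma\tau\ge0$ for large $\ell$. Since $W$ is a sum of squares, we also have $|DW|\le\Lambda^n\sqrt W\,|p|^2$. We claim that
\begin{equation}\label{two}
|\nu^2\sigma\,DW|\le\Lambda^{n-\ell}\varepsilon_0,\qquad W|p|^2\le\Lambda^{n+2\ell}\varepsilon_0 .
\end{equation}
If $|\sigma|\ge1/2$, both follow from $|p|^2\le u\le16\varepsilon_0/\nu$. If $|\sigma|\le1/2$, then $S_{\theta\theta}\ge1/2$. For $f=q$ or $v$, write
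\[
\partial_\mu f=\frac{S_{\theta f}}{S_{\theta\theta}}\,\partial_\mu\theta+w_\mu,\qquad
w^\mu\partial_\mu\theta=0,\qquad w_\mu w^\mu=S_{ff}-\frac{S_{\theta f}^2}{S_{\theta\theta}} .
\]
The Cauchy--Schwarz inequality gives $w_0^2\dot\theta^2\le(w_0^2-w_\mu w^\mu)|\nabla\theta|^2$, that is, $w_0^2S_{\theta\theta}\le-w_\mu w^\mu|\nabla\theta|^2$. It follows that $|p|^2\le\Lambda^ng$. This and $2\nu|\sigma|\sqrt W\le\sigma^2+\nu^2W$ prove (\ref{two}).

Inserting (\ref{EH2}) and (\ref{two}) into (\ref{ehat}), we obtain
\[
\hat\varepsilon\ge\big(1-\Lambda^{n-\ell}-\Lambda^{n+2\ell-k/2}\big)\varepsilon_0\ge\varepsilon_0/2,
\]
provided that first $\ell$ and then $k$ is large. This proves (\ref{pos}).

\paragraph{Uniqueness.}
Let $(\Phi,\theta)$ be a $C^2$ configuration with $E(t)\equiv0$ and $\Phi\not\equiv0$. Let $\Omega$ be a connected component of $\{\Phi\ne0\}$. By (\ref{pos}), all constraints hold in $\Omega$. In particular,
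\begin{equation}\label{apri}
q\ge0,\qquad |Z|\le\sqrt q,\qquad |v|\le\sqrt q+q .
\end{equation}
A path in $\Omega$ along which $q$ stays bounded therefore cannot reach $\partial\Omega$, where $\Phi=0$.

The first two steps below adapt classical arguments for eikonal equations (see, e.g., \cite{CC}). The other three use the particular form of the constraints.

\medskip\noindent\emph{Step 1: the phase is affine and $\Omega=\mathbb{R}^4$.}
The vector field $U^\mu=\partial^\mu\theta$ is unit timelike, and differentiating $U_\mu U^\mu=1$ gives $U^\nu\partial_\nu U^\mu=0$. Its integral curves are thus straight lines $x+sU(x)$. Along them $|dq/ds|=|Z|\le\sqrt q$, so they remain in $\Omega$ for all real $s$.

Hence $x\mapsto x+sU(x)$ is a $C^1$ diffeomorphism of $\Omega$ for every $s$, and $\det(1+s\,\partial U)\neq0$. The matrix $\partial_\nu U^\mu$ therefore has no non-zero real eigenvalue. But it annihilates $U$ and is self-adjoint on $U^\perp$, where the metric is definite. So it vanishes.

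After a Poincar\'e transformation, $\theta=t$ in $\Omega$, and (\ref{c1})--(\ref{c4}) hold there. They show that $\sqrt{1+q}$ has bounded space-time gradient. No segment starting in $\Omega$ can then reach $\partial\Omega$, so $\Omega=\mathbb{R}^4$.

\medskip\noindent\emph{Step 2: $q$ is the squared distance to an affine subspace.}
Fix $t$. Let $K=\{\bx:q=0\}$ and $\pi(\bx)=\bx-\frac12\nabla q(\bx)$. Take $\bx\notin K$ and put $\bw=\pi(\bx)$, $\by=\bx-\bw$. Differentiating $|\nabla q|^2=4q$ shows that $\nabla q$ is multiplied by $e^s$ along the flow of $\frac12\nabla q$. The flow line through $\bx$ is therefore $\bw+e^s\by$, and $q(\bw+\lambda\by)=\lambda^2|\by|^2$ for $\lambda\ge0$. In particular, $\pi$ maps into $K$.

Since $\sqrt q$ is $1$-Lipschitz, every $\bw'\in K$ obeys $\lambda|\by|\le|\bw+\lambda\by-\bw'|$. Letting $\lambda\to\infty$ gives
\begin{equation}\label{half}
(\bw'-\bw)\cdot\by\le0 .
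\end{equation}
So $K$ is an intersection of half-spaces, and is convex. The $C^2$ function $s\mapsto q(\bw+s(\bw'-\bw))$ thus vanishes on $[0,1]$, and is $o(s^2)$ as $s\to0^-$. On the other hand, (\ref{half}) applied to $\pi(\bx')$ gives
\[
\sqrt{q(\bx')}=|\bx'-\pi(\bx')|\ge(\bx'-\bw)\cdot\by/|\by|\qquad\text{for all }\bx' .
\]
These two facts force equality in (\ref{half}). No point outside $K$ can then lie in the affine hull of $K$. Thus $K$ is an affine subspace, $\pi$ is the orthogonal projection onto it, and $q=\operatorname{dist}(\cdot,K)^2$.

By (\ref{c2}) and (\ref{apri}), $\sqrt q$ is $\frac12$-Lipschitz in $t$. The subspaces $K$ at any two times are therefore at finite Hausdorff distance, and hence are translates of each other. We conclude that
\begin{equation}\label{qform}
q=|\by|^2,\qquad \by=P\bx-\bx_0(t),\qquad Z=\dot q=\zeta\cdot\by,\qquad \zeta=-2\dot\bx_0 ,
\end{equation}
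where $P$ is a constant orthogonal projection and $\bx_0(t)\in\ran P$ is $C^1$. By (\ref{apri}), $|\zeta|\le1$.

\medskip\noindent\emph{Step 3: an alternative along normal rays.}
The vector $\Xi=(X,Y,Z)$ is a $C^1$ function on $\mathbb{R}^4$. The gradient of $X+Y(X+Z)$ with respect to $\Xi$ is $e_1+J\Xi$, where
\[
J=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.
\]
The right side of (\ref{c4}) is $|e_1+J\Xi|^2$, and $2v-X=\Xi\cdot(e_1+J\Xi)$. Define
\[
\Delta(\Xi)=\det(\Xi,\,e_1+J\Xi,\,e_3)=X(X+Z)-Y(1+Y).
\]
Fix $t$, a point $\bw\in K$ and a unit vector $\bn\in\ran P$. Let $A(\bw)$ be the spatial Jacobian matrix of $\Xi$ at $\bw$. We claim that either $\Delta(\Xi)=0$ on the whole ray $\bw+r\bn$, $r>0$, or
\begin{equation}\label{ray}
\Xi(\bw+r\bn)=rA(\bw)\bn\qquad\text{for all }r>0 .
\end{equation}

Consider $\eta=r\,\partial_r\Xi-\Xi=r^2\partial_r(\Xi/r)$. It is orthogonal to $\Xi$, because $|\Xi|=r$. It is orthogonal to $e_3$, because $Z$ is proportional to $r$. It is orthogonal to $e_1+J\Xi$, because (\ref{c3}) says $r\,\partial_rv=2v-X$. So $\eta=0$ wherever $\Delta(\Xi)\ne0$.

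If $\Delta(\Xi)\neq0$ at some point of the ray, then $\Xi=r\xi$ with constant $\xi$ on a maximal interval around that point. The function $\Delta(r\xi)$ is a non-zero polynomial of degree at most two which vanishes at $r=0$, so any positive zero is simple. Suppose the interval had an endpoint $r_0\in(0,\infty)$. Since $\Xi$ is $C^1$, the functions $\Delta(\Xi)$ and $\Delta(r\xi)$ have the same value and derivative at $r_0$, and these are not both zero. Then $\Delta(\Xi)\ne0$ in a punctured neighbourhood of $r_0$, and $\eta=0$ near $r_0$. This contradicts maximality. Letting $r\to0$ identifies $\xi=A(\bw)\bn$ and proves the claim.

\medskip\noindent\emph{Step 4: $K$ is a point.}
This step excludes walls and strings. At a point of $K$, the identity $|\Xi|^2=q$ gives $A^TA=P$. Thus $A=AP$, and $\Pi=AA^T$ is the orthogonal projection onto $\ran A$, with the same rank as $P$. At such a point $\nabla v=A^Te_1$, which has unit length by (\ref{c4}). Hence
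\[
\Pi e_1=e_1,\qquad P\ne0 .
\]

We first show that $\nabla Y$ cannot vanish on all of $K$. Suppose that it does. On the open set where $\Delta(\Xi)\ne0$, Eq.~(\ref{ray}) gives $Y=0$. There $v=X$, $X(X+Z)\ne0$ and $X^2=|\by|^2-(\zeta\cdot\by)^2$, so that
\[
X^2|\nabla v|^2=|\by-Z\zeta|^2=X^2-(1-|\zeta|^2)Z^2\le X^2 .
\]
But (\ref{c4}) requires $|\nabla v|^2=1+(X+Z)^2>1$. The open set is therefore empty, and $\Delta(\Xi)\equiv0$ at this time. Now $\Pi e_1=e_1$ and $\Pi e_2=A\nabla Y=0$, so $\Pi e_3$ is $0$ or $e_3$. Since $\zeta=A^Te_3$, either $\zeta=0$ or $|\zeta|=1$.

If $\zeta=0$, then $Z\equiv0$ and $X^2=Y(1+Y)$. The continuous function $Y$ avoids $(-1,0)$ and vanishes on $K$, so $Y\ge0$. Off $K$ we have $q=Y+2Y^2$ with $Y>0$, so $Y$, $X$ and $v$ are locally smooth functions of $q$. Thus $\nabla v$ is parallel to $\nabla q$. By (\ref{c3}) and (\ref{c4}), the pairs $(\frac12\nabla q,\nabla v)$ and $(\Xi,e_1+J\Xi)$ have the same Gram matrix. Hence $(1+Y,X,Y)$ is a multiple of $(X,Y,0)$, which contradicts $Y>0$.

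If $|\zeta|=1$, take $\bw\in K$ and $\bn=A(\bw)^Te_1$, a unit vector in $\ran P$ orthogonal to $\zeta$. On the line $\bw+2\bn+s\zeta$, $s\in\mathbb{R}$, we have $Z=s$ and $X^2+Y^2=4$. The equation $\Delta(\Xi)=0$ becomes
\[
2X^2+sX=4+Y\ge2 .
\]
So $X$ never vanishes on the line and has a constant sign. At $s=-4\operatorname{sgn}X$ the left side is $2|X|(|X|-2)\le0$, again a contradiction.

Thus $\nabla Y\ne0$ on a non-empty relatively open subset of $K$. For $\bw$ in this subset, $\Delta(\Xi(\bw+r\bn))=-r\,\nabla Y(\bw)\cdot\bn+o(r)$. So (\ref{ray}) holds for a dense set of directions $\bn$, and by continuity
\begin{equation}\label{lin}
\Xi(\bw+\by)=A(\bw)\by\qquad\text{for all }\by\in\ran P .
\end{equation}
In particular, $A$ is $C^1$ in $\bw$.

Let $\bs$ run over an orthonormal basis of $\ker P$, and put $F_\bs=(\partial_\bs A)A^T$. For $\xi\in\ran\Pi$, at the point $\bw+A^T\xi$ we have
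\[
\Xi=\xi,\qquad \partial_\bs\Xi=F_\bs\xi,\qquad P\nabla v=A^T(e_1+J\xi).
\]
The relation $\partial_\bs q=0$ and Eq.~(\ref{c4}) therefore give
\[
\xi\cdot F_\bs\xi=0,\qquad \sum_\bs\big[(e_1+J\xi)\cdot F_\bs\xi\big]^2=|(1-\Pi)J\xi|^2\qquad(\xi\in\ran\Pi).
\]
The quartic terms in the second identity show that $J\xi\cdot F_\bs\xi=0$. What is left is
\begin{equation}\label{last}
\sum_\bs(e_1\cdot F_\bs\xi)^2=|(1-\Pi)J\xi|^2 .
\end{equation}
For $\xi=e_1$ the left side vanishes, so $e_2=Je_1\in\ran\Pi$. Polarizing $\xi\cdot F_\bs\xi=0$ then gives $e_1\cdot F_\bs e_2=-Je_1\cdot F_\bs e_1=0$. Taking $\xi=e_2$ in (\ref{last}), we find $e_1+e_3=Je_2\in\ran\Pi$. Hence $\Pi=P=1$.

\medskip\noindent\emph{Step 5: the motion is uniform.}
By (\ref{lin}), $\Xi=A(t)(\bx-\bx_0(t))$, where $A(t)$ is orthogonal and $C^1$. Equation (\ref{qform}) gives $A\dot\bx_0=-e_3/2$. Thus $\dot\Xi=F\Xi+e_3/2$, with $F=\dot AA^T$ antisymmetric. The remaining equation $\dot v=Y/2$ reads
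\[
(e_1+J\xi)\cdot F\xi=0\qquad\text{for all }\xi\in\mathbb{R}^3 .
\]
Its linear part says $Fe_1=0$, and its quadratic part says $JF=FJ$. So $Fe_2=FJe_1=0$, and antisymmetry gives $F=0$. Therefore $\Xi=A(\bx-\bx_0(0))+te_3/2$ with constant $A$. By (\ref{c1}), this is (\ref{sol}) up to a Euclidean isometry. Theorem~\ref{thm2} is proved. \qed

\paragraph{Stability.}
From now on, a \emph{soliton} means a Poincar\'e image of (\ref{sol}). By Theorem~\ref{thm2}, every $C^2$ space-time deformation of a soliton, small or large, has positive energy at some time unless it is a soliton or the vacuum. This is a precise form of the energetical stability sought in \cite{MG}.

Positivity alone does not prevent a slow decay into the vacuum at an arbitrarily small cost in energy. The next result supplies a barrier. It is conditional on a priori bounds, as are energetic stability theorems for other quasilinear systems \cite{Mielke}.

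\begin{theorem}\label{thm3}
For every $M>0$ and $\alpha\in(0,1]$ there is $\delta>0$ with the following property. Let $(\Phi,\theta)$ be a $C^3$ configuration on $\mathbb{R}^4$ such that $\Phi$, and all derivatives of $\Phi$ and $\theta$ of orders one to three, are bounded by $M$. Assume that $E(t)\le\delta$ for all $t$, and that at $t=0$ the field $\Phi$ is uniformly within $\alpha/4$ of that of a soliton. Then for each $t\in\mathbb{R}$ there is a soliton $(\Phi_*,\theta_*)$ with
\[
\sup_{\bx}|\Phi(t,\bx)-\Phi_*(t,\bx)|\le\alpha .
\]
Moreover, at that time and within distance $1/\alpha$ of the centre of this soliton, $\Phi-\Phi_*$, $\theta-\theta_*$ and their space-time derivatives up to order two are bounded by $\alpha$.
\end{theorem}

For a solution that conserves energy, the condition on $E$ is just $E(0)\le\delta$.

\begin{proof}
The centre $\bx_*(t)$ of a soliton is the point where $\Phi_*=1$. It moves more slowly than light. The rest-frame distance from an event $(t,\bx)$ to the central world line is at least $|\bx-\bx_*(t)|$. Every soliton therefore satisfies
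\[
|\Phi_*(t,\bx)|\le\big(1+\tfrac34|\bx-\bx_*(t)|^2\big)^{-1}.
\]
Put $\beta=\alpha/2$, $\rho=2/\sqrt\beta$ and $L=4\rho+2+1/\alpha$. Then
\begin{equation}\label{core}
|\Phi_*(t,\bx)|\ge\beta/2\quad\Longrightarrow\quad|\bx-\bx_*(t)|\le\rho .
\end{equation}

Let $C_t=\{\bx:|\Phi(t,\bx)|\ge\beta\}$. We claim that for small $\delta$ the following holds. Whenever $\bx\in C_t$, the configuration is within $\beta/2$ of some soliton in the $C^2$ norm on the cylinder $|t'-t|\le1$, $|\bx'-\bx|\le L$.

Otherwise, take counterexamples with $\delta\to0$. Translate the offending event to the origin and subtract a constant so that $\theta$ vanishes there. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^2$ on compact sets. The limit has $\varepsilon\equiv0$ and $|\Phi(0)|\ge\beta$. It is a soliton by Theorem~\ref{thm2}, which contradicts the choice of the sequence.

The claim and (\ref{core}) have two consequences.
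\begin{enumerate}
\item[(i)] If $|t'-t|\le1$, every point of $C_t$ lies within $\rho+1$ of a point of $C_{t'}$. Indeed, at the centre of the approximating soliton we have $|\Phi|\ge1-\beta/2\ge\beta$.
\item[(ii)] Two points of $C_t$ at distance at most $L$ are at distance at most $2\rho$, since both lie within $\rho$ of the same centre.
\end{enumerate}
By the initial condition and (\ref{core}), $C_0$ is non-empty and has diameter at most $2\rho$. Suppose $C_t$ has these two properties and $|t'-t|\le1$. Using (i) in both directions, $C_{t'}$ is non-empty and has diameter at most $4\rho+2\le L$. By (ii), its diameter is at most $2\rho$. The two properties therefore hold at all times.

For given $t$, pick $\bx\in C_t$ and the soliton provided by the claim. The required estimates hold on the ball of radius $L$ about $\bx$, which contains the ball of radius $1/\alpha$ about the centre. Outside it, $|\Phi|<\beta$ and $|\Phi_*|<\beta/2$, so $|\Phi-\Phi_*|<\alpha$.
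\end{proof}

Two features of these theorems are unavoidable, both here and in the model of \cite{MG}. First, some smoothness is needed. Replacing $x$ by $|x|$ in a translated soliton gives a Lipschitz configuration whose energy density vanishes almost everywhere.

Second, uniqueness cannot be stated for data at one instant. For a smooth non-affine function $f$, choose $h$ with $h'=\sqrt{1+f'^2}$. The spacelike hypersurface $(f(x),h(x),y,z)$ is isometric to Euclidean space. Use the values of a soliton on it, and its unit normal derivatives, as data at $t=0$. These data reproduce field values and kinetic scalars of the soliton, so their energy is zero. Yet their phase is not affine. By Theorem~\ref{thm2}, in the system (\ref{lag}) they do not extend to any global $C^2$ solution that conserves energy.

\section{Conclusions}\label{sec4}

The polynomial $k$-field system (\ref{lag}) has three real scalar fields, non-negative energy density and the massless non-topological solitary wave (\ref{sol}). This wave is single: among $C^2$ fields there are no zero-energy walls, strings, plane waves or time-dependent deformations. This lowers the field content of \cite{MG} from five to three, and gives a proof of uniqueness where that work had a count of equations. Theorem~\ref{thm1} shows that three is the minimum for stationary waves. Theorem~\ref{thm3} shows that, under bounds on derivatives, the soliton cannot decay or split without a definite amount of energy.

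Some questions remain. The degree of (\ref{lag}) is high, and we have not tried to optimize it. The lower bound does not cover non-stationary waves of two fields without a phase symmetry. Finally, as in \cite{MG}, the field equations degenerate on the soliton, and we make no claim about the well-posedness of their Cauchy problem.

\end{document}
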